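\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\OK}{\mathcal O_K}
\newcommand{\ve}{\varepsilon}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Exponential ranks of universal quadratic forms]{Exponential ranks of universal quadratic forms over real cyclotomic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
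We prove that a universal quadratic form over a real cyclotomic field of degree $d$ needs at least $e^{cd}$ variables, whereas $e^{Cd\log 2d}$ variables suffice. The lower bound is unconditional, covers non-classical forms, and holds in every totally real field spanned by integers that are sufficiently small compared with the root discriminant. We also show that indecomposable integers in a real cyclotomic field of discriminant $\Delta$ have norm at most $\Delta^{1/2+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

A totally positive definite quadratic form over the integers of a totally real field $K$ is universal if every totally positive integer is among its values. The least rank $m(K)$ of such a form, or more generally of such a lattice, is closely tied to the indecomposables, the totally positive integers that are not sums of two others. In real quadratic fields their norms were estimated by Dress and Scharlau \cite{DS}, Jang and Kim \cite{JK}, and Kala \cite{Ka}, and Blomer and Kala \cite{BK} used them to prove that $m(K)$ is unbounded. In any degree, Kala and Yatsyna \cite{KY2} bounded these norms by the discriminant $\Delta$.

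Most lower bounds for $m(K)$ concern fields of fixed degree $d$ and large discriminant. They come from orthogonal vectors \cite{BK}, or from counting short vectors for a trace form \cite{Ya1}, \cite{KYZ}, \cite{Ol}. Recently Yatsyna \cite{Ya2} obtained large ranks in every degree in this way, using cyclic fields of prime conductor at least $d^2(d-1)$. Much less is known when the degree grows and the discriminant stays small. Kitaoka's conjecture on ternary forms has just been proved by Kala, Kominers, Oller, and Yatsyna \cite{KKOY}. Shortly before that, Kr\'asensk\'y \cite{Kr} showed that the real cyclotomic fields $\mathbb Q(\zeta_n+\zeta_n^{-1})$ of degree greater than $2$ have no classical universal form in three variables.

Here we prove that real cyclotomic fields satisfy
$$e^{cd}\leq m(K)\leq e^{Cd\log 2d},$$
so that $\log m(K)=d^{1+o(1)}$ (Corollary \ref{cyclotomic}). Nothing is assumed about class numbers, signatures of units, or the different. The lower bound is a special case of Theorem \ref{main}, which applies to all fields spanned by small integers, for example to the high layers of the cyclotomic $\mathbb Z_p$-extension of any totally real field.

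We first show that such a field has an integer in every box of volume slightly above $\sqrt\Delta$. This bounds the norms of indecomposables (Proposition \ref{boxes}) and supplies exponentially many totally positive integers with prescribed sets of tiny conjugates (Proposition \ref{family}). If a lattice of small rank represents them, then many of the representing vectors are not orthogonal. The tiny conjugates force long sums of these vectors to have few distinct inner products (Proposition \ref{entropy}). From this, a theorem of Kelley and Meka produces a large block of the Gram matrix that is close to a matrix of very small rank (Proposition \ref{block}). The reverse Minkowski theorem of Regev and Stephens-Davidowitz then shows that this block is almost entirely zero, which is a contradiction.

\section{Ranks of universal lattices}

Let $K$ be a totally real field of degree $d$, with ring of integers $\OK$, discriminant $\Delta$, and root discriminant $\rho=\Delta^{1/d}$. We use the following notation and standard facts.
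\begin{itemize}
\item $c$ and $C$ are positive absolute constants, not always the same.
\item $\sigma$ runs over the $d$ real embeddings of $K$, and $\avg$ is the average over a finite set.
\item The house of $\beta\in K$ is $\max_\sigma|\sigma\beta|$, and $\|\beta\|^2=\avg_\sigma(\sigma\beta)^2$. The same normalized norm $\|\cdot\|$ is used on $\mathbb R^d$.
\item A quadratic lattice is a finitely generated torsion-free $\OK$-module $L$ with a totally positive definite quadratic form $Q:L\to\OK$. We put $B(x,y)=Q(x+y)-Q(x)-Q(y)\in\OK$. The least rank of a universal quadratic lattice is $m(K)$.
\item A Euclidean module is a finitely generated torsion-free $\OK$-module $M$ with an inner product $\langle\cdot,\cdot\rangle_\sigma$ on each $M_\sigma=M\otimes_\sigma\mathbb R$. It is a $\mathbb Z$-lattice under $|x|^2=\avg_\sigma|x|_\sigma^2$. Examples are $\OK$ with $\|\cdot\|$, and $L$ with $\langle x,y\rangle_\sigma=\sigma B(x,y)$.
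\item $\rk$ and $\cov$ denote the $\mathbb Z$-rank and the covolume. Thus $\cov\OK=(\rho/d)^{d/2}$.
\item $\det M=\cov M/(\rho/d)^{\rk M/2}$. The determinant of a nonzero ideal is its norm. If $M/M'$ is torsion-free, then $\det M=\det M'\det(M/M')$. The dual $M^\#=\operatorname{Hom}_{\OK}(M,\OK)$, with the dual inner products, has determinant $1/\det M$.
\item $M$ is \emph{sparse} if all its submodules have determinant at least $1$.
\item $t_n=10(\log n+2)$.
\end{itemize}

The proof relies on two deep results. The first is the reverse Minkowski theorem.

\begin{theorem}\cite{RS}\label{reverse}
Let $\Lambda$ be a $\mathbb Z$-lattice of rank at most $n$, all of whose sublattices have covolume at least $1$. Then $\sum_{x\in\Lambda}\exp(-\pi t_n^2|x|^2)\leq 3/2$.
\end{theorem}

The second is the density increment of Kelley and Meka \cite{KM}, in the form given by Bloom and Sisask. For a nonempty subset $\cA$ of a finite abelian group $V$, let $\mu_\cA=(|V|/|\cA|)1_\cA$. Convolutions and $L^2$-norms on $V$ are taken with respect to the uniform probability measure.

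\begin{theorem}\cite[\S3]{BS}\label{kelley meka}
Let $p$ be any prime and $V$ a finite vector space over $\mathbb F_p$. Let $\cA,\mathcal Y\subset V$ have density at least $a>0$, and assume that the average of $\mu_\cA*\mu_\cA$ over $\mathcal Y$ exceeds $3/2$. Then there is an affine subspace of codimension at most $C\log^8(2/a)$ on which $\cA$ has density at least $(1+c)|\cA|/|V|$. The constants do not depend on $p$.
\end{theorem}

Our main result is the following. We have not optimized the numerical constants.

\begin{theorem}\label{main}
There is an absolute constant $d_0$ with the following property. Let $K$ be a totally real field of degree $d\geq d_0$ that is spanned over $\mathbb Q$ by integers of house at most $H$, and assume that
$$\rho\geq\max(H,\log d)^{400}.$$
If a quadratic lattice represents all totally positive integers of house at most $\rho^{0.51}$, then its rank is at least $2^{d/10^5}$. In particular, $m(K)\geq 2^{d/10^5}$.
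\end{theorem}

\begin{cor}\label{cyclotomic}
a) Let $K$ be a real cyclotomic field, or any real abelian field of conductor $f$ and degree $d\geq f^{0.999}$. Then
$$e^{cd}\leq m(K)\leq e^{Cd\log 2d}.$$

b) Fix a totally real number field $F$. Then $m(FK)\geq 2^{[FK:\mathbb Q]/10^5}$ for all but finitely many $K$ as in a). In particular, this bound holds for all sufficiently high layers of the cyclotomic $\mathbb Z_p$-extension of $F$.
\end{cor}

\begin{proof}
a) All but finitely many real cyclotomic fields satisfy $d\geq f^{0.999}$. As $2\leq m(K)<\infty$ for every $K$, we may discard finitely many fields and assume that $f$ is large.

For each prime $p\mid f$, the characters of $K$ whose conductor has smaller $p$-part than $f$ form a proper subgroup. So the conductor--discriminant formula gives $\sqrt f\leq\rho\leq f$. The traces to $K$ of the $f$th roots of unity span $K$ and have house at most $\varphi(f)/d\leq f^{0.001}$. Hence Theorem \ref{main} applies.

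The upper bound is standard. Indecomposables have norm at most $\Delta$ \cite{KY2}. Thus, up to squares of units, there are at most $2^d\zeta_K(2)\Delta^2\leq 4^d\Delta^2$ of them, say $\alpha_1,\alpha_2,\dots$. Every totally positive integer has the form $\sum\alpha_is_i$, where each $s_i$ is a sum of squares in $\OK$. Each $s_i$ is a sum of at most $e^{C\sqrt d}$ squares, because the same is true for sums of squares of integral linear forms in $d$ variables \cite{BCIL}, \cite{KY1}. This gives a diagonal universal form of the required rank.

b) The field $FK$ has degree at most $[F:\mathbb Q]f$ and root discriminant at least $\sqrt f$. It is spanned by integers of house $O_F(f^{0.001})$, so Theorem \ref{main} applies again.
\end{proof}

The rest of the paper is devoted to the proof of Theorem \ref{main}.

\section{Norms of indecomposable elements}

In this section we construct integers in prescribed boxes. Assume that $K$ has a $\mathbb Q$-basis $\theta_1,\dots,\theta_d\in\OK$ consisting of elements of house at most $H$.

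It is well known that a lattice with an irreducible group of isometries is semistable, by the uniqueness of its canonical filtration (see \cite{Gr} for this filtration). Part b) below is an approximate version of that fact.

\begin{lemma}\label{stable}
a) We have $\rho\leq dH^2$.

b) Let $M$ be a Euclidean module whose submodules $M'$ all satisfy $\cov M'\geq\lambda^{\rk M'}$. Then every subgroup $\Gamma\subset M$ satisfies $\cov\Gamma\geq(\lambda/H)^{\rk\Gamma}$.

c) If $M$ is sparse and $\rk M\leq n$, then for all $u>0$,
$$\#\{x\in M: |x|^2\leq u\}\leq\tfrac32\exp\left(\pi t_n^2H^2du/\rho\right).$$
\end{lemma}

\begin{proof}
a) By Hadamard's inequality, $\cov\OK\leq\prod\|\theta_i\|\leq H^d$.

b) Choose a nonzero subgroup $\Gamma$ for which $\lambda_0=(\cov\Gamma)^{1/\rk\Gamma}$ is minimal. By minimality, each torsion-free quotient $\Gamma'$ of $\Gamma$ has $\cov\Gamma'\leq\lambda_0^{\rk\Gamma'}$.

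Put $\Gamma_i=\theta_1\Gamma+\dots+\theta_i\Gamma$, and let $\Gamma_i'$ be the projection of $\Gamma_i$ orthogonal to $\Gamma_{i-1}$. The lattice $\Gamma_i'$ is the image of $\Gamma$ under a linear map of norm at most $H$. So it is the isomorphic image of a torsion-free quotient of $\Gamma$ under such a map, and $\cov\Gamma_i'\leq(H\lambda_0)^{\rk\Gamma_i'}$.

Since $\cov\Gamma_i\leq\cov\Gamma_{i-1}\cov\Gamma_i'$, we obtain $\cov\Gamma_d\leq(H\lambda_0)^{\rk\Gamma_d}$. But $\Gamma_d$ has finite index in the submodule $\OK\Gamma$, and therefore $\lambda\leq H\lambda_0$.

c) Use b) with $\lambda=\sqrt{\rho/d}$, and apply Theorem \ref{reverse} to $(H/\lambda)M$.
\end{proof}

The next proof uses Gaussian measures on lattices in the manner of Banaszczyk \cite{Ba}.

\begin{prop}\label{boxes}
Let $V_0=\left(2Ht_d\sqrt{\log 6d}\right)^d\sqrt\Delta$.

a) Every open box in $\mathbb R^d$ with sides parallel to the axes and volume at least $V_0$ contains $(\sigma\alpha)_\sigma$ for some $\alpha\in\OK$.

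b) Every indecomposable has norm less than $V_0$. In real cyclotomic fields, where $H=2$ is admissible, this bound is $\Delta^{1/2+o(1)}$.
\end{prop}

\begin{proof}
a) Put $s=Ht_d$ and $u=s\sqrt{\log 6d}$. In this proof $\mathbb R^d$ carries its standard norm. Rescale the axes so that $\OK$ becomes a lattice $\Lambda$ of covolume $1$, and the box becomes a cube with some centre $w$ and side at least $2u$.

The dual lattice $\Lambda^*$ is an $\OK$-module of rank one and covolume $1$, so its nonzero submodules have covolume at least $1$. Lemma \ref{stable}b) and Theorem \ref{reverse} give $\sum_{y\in\Lambda^*}e^{-\pi s^2|y|^2}\leq 3/2$. By Poisson summation, the function
$$G(y)=\sum_{x\in\Lambda}e^{-\pi|x-y|^2/s^2}$$
takes all its values in $[s^d/2,3s^d/2]$.

Let $e$ be a standard basis vector or its negative. If $\langle x-w,e\rangle\geq u$, then $|x-w|^2\geq|x-w-ue|^2+u^2$. So the contribution of such $x$ to $G(w)$ is at most $e^{-\pi u^2/s^2}G(w+ue)\leq 3(6d)^{-\pi}G(w)$. Summing over the $2d$ choices of $e$, we see that the points outside the cube contribute less than $G(w)$. Hence the cube contains a point of $\Lambda$.

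b) If $\alpha$ is indecomposable, then the box $\prod_\sigma(0,\sigma\alpha)$ contains no integer. For real cyclotomic fields we have $\rho\geq\sqrt d$, which gives the last claim.
\end{proof}

From now on, $K$ satisfies the assumptions of Theorem \ref{main}. Put $A=\rho^{1/400}$. By these assumptions and Lemma \ref{stable}a),
\begin{equation}\label{sizes}
H\leq A,\qquad A^{398}\leq d\leq e^A.
\end{equation}
By choosing $d_0$ large, we may and will assume that $A$ exceeds any given absolute constant. Let
$$k=A^4\sqrt\rho=\rho^{0.51},\qquad \tau=\rho^{-66},\qquad \gamma=A^{-13},\qquad z=\lfloor d/40000\rfloor.$$
If $Z$ is a set of $z$ embeddings, we say that $\beta$ is \emph{small on} $Z$ if $|\sigma\beta|\leq\rho^{-32}$ for at least half of the $\sigma\in Z$.

\begin{prop}\label{family}
There are a nonempty family $\cZ$ of $z$-element sets of embeddings and totally positive integers $\alpha_Z$, $Z\in\cZ$, with the following properties.

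a) We have $2\sigma\alpha_Z<k$ for all $\sigma$, and $2\sigma\alpha_Z<\tau$ for $\sigma\in Z$.

b) A nonzero $\beta\in\OK$ with $\|\beta\|\leq\rho$ is small on at most $2^{1-z}|\cZ|$ members of $\cZ$.

c) For all $Z\in\cZ$ and all nonzero $\beta\in\OK$,
$$\avg_\sigma\frac{(\sigma\beta)^2}{2\sigma\alpha_Z}\geq\gamma k.$$
\end{prop}

\begin{proof}
For any $z$-element set $Z$, the conditions in a) and total positivity define a box. The geometric mean of its sides is
$$\tfrac k2(\tau/k)^{z/d}\geq\tfrac k2A^{-0.67}\geq A^3\sqrt\rho\geq V_0^{1/d}.$$
So $\alpha_Z$ exists by Proposition \ref{boxes}.

Let $0\neq\beta\in\OK$ and $\|\beta\|\leq\rho$. Then $\avg_\sigma\log|\sigma\beta|\geq0$, while $\avg_\sigma\log(1+|\sigma\beta|)\leq 2\log\rho$. Thus $|\sigma\beta|\leq\rho^{-32}$ holds for at most $d/16$ embeddings. The proportion of all $z$-element sets on which $\beta$ is small is therefore at most $2^z16^{-z/2}=2^{-z}$.

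By Lemma \ref{stable}c), the number of $\beta\in\OK$ with $\|\beta\|^2\leq\gamma k^2=\rho/A^5$ is at most $e^{Cd/A}\leq 2^{z-1}$. Let $\cZ$ consist of the sets on which no such nonzero $\beta$ is small. It contains at least half of all $z$-element sets, and b) follows.

If c) fails for $\beta$ and $Z$, then $\|\beta\|^2\leq\gamma k^2$. Moreover, by Markov's inequality, at least half of the $\sigma\in Z$ satisfy $(\sigma\beta)^2\leq\tau\cdot2d\gamma k/z\leq\rho^{-64}$. So $\beta$ is small on $Z$, contrary to the definition of $\cZ$.
\end{proof}

\section{Sums of representing vectors}

Let $L$ be a quadratic lattice of rank $r$ as in Theorem \ref{main}, and choose $v_Z\in L$ with $Q(v_Z)=\alpha_Z$. Then $|v_Z|_\sigma^2<k$ for all $\sigma$, and $|v_Z|_\sigma^2<\tau$ for $\sigma\in Z$. Let $e_Z\in\prod_\sigma L_\sigma$ be the vector whose components are the unit vectors $v_Z/|v_Z|_\sigma$. Proposition \ref{family}c) says that for all $x\in L$ and $Y\in\cZ$,
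\begin{equation}\label{gap}
B(x,v_Y)\neq0\quad\Longrightarrow\quad\avg_\sigma\langle x,e_Y\rangle_\sigma^2\geq\gamma k.\tag{*}
\end{equation}
So $B(x,v_Y)$ can be recovered exactly from a rough approximation. To exploit this, we split the inner products into a main part and an error that is almost always very small. Put
$$S=A^{43},\qquad\kappa=\gamma/(A^2S)=A^{-58}.$$

\begin{lemma}\label{regular}
There are subsets $\cR,\cC\subset\cZ$, a number $\lambda\in[16^{-S},4^{-S}]$, and an orthogonal projection $P$ on each $L_\sigma$ such that the following holds for $\nu(Z,Y)=\avg_\sigma\langle(1-P)e_Z,e_Y\rangle_\sigma^2$.

a) Both $\cR$ and $\cC$ have at least $r^{-1}e^{-d/A}|\cZ|$ elements.

b) For each $Z\in\cR$, at least $\gamma^2|\cC|/2$ elements $Y\in\cC$ satisfy $B(v_Z,v_Y)\neq0$.

c) For each $Y\in\cC$, we have $\avg_{Z\in\cR}\nu(Z,Y)\leq32\lambda/(\gamma^2S)$, and at most $e^{-S^2}|\cR|$ elements $Z\in\cR$ satisfy $\nu(Z,Y)>\kappa^2$.

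d) The spaces $PL_\sigma$ have orthonormal bases $(u_{\sigma,i})_i$ for which the numbers $a_{\sigma,i}=\avg_{Z\in\cR}\langle e_Z,u_{\sigma,i}\rangle_\sigma^2$ satisfy
$$\sum_{\sigma,i}\sqrt{a_{\sigma,i}/\lambda}\leq\frac{8d}{S\lambda}.$$
\end{lemma}

\begin{proof}
Let $\phi(Z,Y)=\avg_\sigma\langle e_Z,e_Y\rangle_\sigma^2$. It vanishes if $B(v_Z,v_Y)=0$, and otherwise it lies in $[\gamma,1]$ by \eqref{gap}. For a nonempty $\cS\subset\cZ$, let $E_\cS$ be the operator $x\mapsto\avg_{Z\in\cS}\langle x,e_Z\rangle_\sigma e_Z$ on $L_\sigma$. It is positive semidefinite of trace $1$. Put
$$\Phi(\cS)=\avg_{Z,Y\in\cS}\phi(Z,Y)=\avg_\sigma\tr E_\cS^2\leq1.$$

As $\dim L_\sigma=r$, we have $\Phi(\cZ)\geq1/r$. Hence for some $Y_0$, the set $\cS_0=\{Z:\phi(Z,Y_0)\neq0\}$ has at least $|\cZ|/r$ elements. It satisfies
$$\Phi(\cS_0)\geq\Big(\avg_\sigma\langle E_{\cS_0}e_{Y_0},e_{Y_0}\rangle_\sigma\Big)^2\geq\gamma^2.$$

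Let $\eta=\kappa^4/16$. Starting from $\cS_0$, pass as long as possible to a subset of relative density at least $e^{-2S^2}$ on which $\Phi$ is larger by at least $\eta$. After at most $1/\eta$ steps we reach a set $\cS$ with no such subset. It has $\Phi:=\Phi(\cS)\geq\gamma^2$ and $|\cS|\geq r^{-1}\exp(-32A^{318})|\cZ|$. Define
$$\cR=\Big\{Z\in\cS:\avg_{Y\in\cS}\phi(Z,Y)\geq\Phi-\eta\Big\}.$$
Since $\phi\leq1$, we have $|\cR|\geq\eta|\cS|$.

Let $\lambda_{\sigma,i}$ be the nonzero eigenvalues of $E_\cS+E_\cR$ on $L_\sigma$, with orthonormal eigenvectors $u_{\sigma,i}$. Their sum is $2$ for each $\sigma$. For every $y>0$ we have $\sum_{j\in\mathbb Z}\min(2^jy,2^{-j}y^{-1})\leq4$. So we can choose $\lambda=4^{-j}$ with $S\leq j<2S$ such that
\begin{equation}\label{scale}
\avg_\sigma\sum_i\lambda_{\sigma,i}\min\left(\sqrt{\lambda_{\sigma,i}/\lambda},\sqrt{\lambda/\lambda_{\sigma,i}}\right)\leq\frac8S.
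\end{equation}
(In fact the sum over $j$ is at most $3$, so it does not matter whether $S$ is an integer.) Let $P$ project onto the span of the $u_{\sigma,i}$ with $\lambda_{\sigma,i}\geq\lambda$. Since $a_{\sigma,i}\leq\lambda_{\sigma,i}$, part d) follows from \eqref{scale}.

The same inequality gives
$$\avg_{Z\in\cR,\,Y\in\cS}\nu(Z,Y)=\avg_\sigma\tr\big((1-P)E_\cR(1-P)E_\cS\big)\leq\avg_\sigma\sum_{\lambda_{\sigma,i}<\lambda}\lambda_{\sigma,i}^2\leq\frac{8\lambda}S.$$
Let $\cC$ be the set of $Y\in\cS$ that satisfy the first inequality in c). By Markov's inequality, $|\cS\setminus\cC|\leq\gamma^2|\cS|/4$. Now a) follows from \eqref{sizes}. Each $Z\in\cR$ has $\phi(Z,Y)\neq0$ for at least $(\Phi-\eta)|\cS|\geq3\gamma^2|\cS|/4$ elements $Y\in\cS$, which proves b).

It remains to prove the second claim in c). Fix $Y\in\cC$ and assume that $\cT=\{Z\in\cR:\nu(Z,Y)>\kappa^2\}$ is nonempty. Put $D=E_\cT-E_\cS$ and $u=(1-P)e_Y$. Then $\avg_\sigma\langle Du,u\rangle_\sigma\geq\kappa^2-\lambda\geq\kappa^2/2$, and so $\avg_\sigma\tr D^2\geq4\eta$. Also $\avg_\sigma\tr(E_\cS D)\geq-\eta$, because $\cT\subset\cR$. Therefore
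$$\Phi(\cT)=\Phi+2\avg_\sigma\tr(E_\cS D)+\avg_\sigma\tr D^2\geq\Phi+2\eta.$$
By the choice of $\cS$, we conclude that $|\cT|<e^{-2S^2}|\cS|\leq e^{-S^2}|\cR|$.
\end{proof}

Fix the data from Lemma \ref{regular}, and set
$$T=\left\lfloor\frac{\gamma^3}{A^2\lambda}\right\rfloor,\qquad W=\lceil e^{AS}\rceil.$$
Note that $\gamma^3/(2A^2\lambda)\leq T\leq16^S$. Given $Y_1,\dots,Y_W\in\cC$, define the $K$-linear map
$$\psi:L\otimes K\to K^W,\qquad\psi(x)=\big(B(x,v_{Y_j})\big)_j.$$

Besides basic properties of entropy \cite{CT}, we shall need Bernstein's inequality in a Euclidean space \cite{Pi}. It states that if $\xi_i$ are independent random vectors of mean zero with $\|\xi_i\|\leq b$ and $\sum\mathbb E\|\xi_i\|^2\leq v$, then
$$\mathbb P\Big(\Big\|\sum\xi_i\Big\|\geq u\Big)\leq2\exp\Big(-\frac{u^2}{2v+2bu}\Big).$$

\begin{prop}\label{entropy}
Let $x=\pm v_{Z_1}\pm\dots\pm v_{Z_T}$, where the signs and the $Z_i\in\cR$ are independent and uniform, and let $x'$ be an independent copy of $x$. For every choice of $Y_1,\dots,Y_W\in\cC$,
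$$\mathbb P\big(\psi(x)=\psi(x')\big)\geq e^{-dT/A}.$$
\end{prop}

\begin{proof}
By Jensen's inequality, it suffices to show that the Shannon entropy of $\psi(x)$ is at most $dT/A$. Let $g=\sum g_{\sigma,i}u_{\sigma,i}\in\prod_\sigma PL_\sigma$, where the $g_{\sigma,i}$ are centred Gaussians of variance $\gamma k/100$, independent of each other and of $x$. Put $y=Px+g$. We show that $y$ almost always determines $\psi(x)$, and that it carries little information about $x$.

Let $u=\sqrt{\gamma k}/4$ and fix $Y\in\cC$. Define $\xi_i\in\mathbb R^d$ to be $\big(\langle\pm(1-P)v_{Z_i},e_Y\rangle_\sigma\big)_\sigma$ if $\nu(Z_i,Y)\leq\kappa^2$, and $0$ otherwise. These vectors are independent and symmetric, and $\|\xi_i\|^2\leq k\nu(Z_i,Y)$. By Lemma \ref{regular}c), Bernstein's inequality applies with $b=\kappa\sqrt k$ and $v=32\gamma k/(A^2S)$. Adding the probability that some $\nu(Z_i,Y)$ exceeds $\kappa^2$, we obtain
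$$\mathbb P\Big(\avg_\sigma\langle(1-P)x,e_Y\rangle_\sigma^2\geq u^2\Big)\leq2e^{-A^2S/1100}+Te^{-S^2}.$$
The $d$ variables $\langle g,e_Y\rangle_\sigma$ are independent centred Gaussians of variance at most $\gamma k/100$. Hence
$$\mathbb P\Big(\avg_\sigma\langle g,e_Y\rangle_\sigma^2\geq u^2\Big)\leq\mathbb P(\chi_d^2\geq6.25d)\leq e^{-d}.$$

Summing over $Y_1,\dots,Y_W$ and using \eqref{sizes}, we find that with probability at least $1-1/d$,
$$\avg_\sigma\langle y-x,e_{Y_j}\rangle_\sigma^2<4u^2\qquad\text{for all }j.$$
If two vectors of $L$ satisfy these inequalities for the same $y$, then they have the same image under $\psi$, by the triangle inequality and \eqref{gap}. So $\psi(x)$ can be recovered from $y$ with error probability at most $1/d$. Since $x$ takes at most $2^{(d+1)T}$ values, Fano's inequality bounds the conditional entropy of $\psi(x)$ given $y$ by $3T$.

The coordinate of $Px$ along $u_{\sigma,i}$ has variance at most $Tka_{\sigma,i}$, and $100T/\gamma\leq1/\lambda$. By the capacity bound for the Gaussian channel and Lemma \ref{regular}d), the mutual information of $x$ and $y$ is at most
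$$\frac12\sum_{\sigma,i}\log\Big(1+\frac{100Ta_{\sigma,i}}\gamma\Big)\leq\frac12\sum_{\sigma,i}\sqrt{a_{\sigma,i}/\lambda}\leq\frac{4d}{S\lambda}\leq\frac{8dTA^2}{S\gamma^3}=\frac{8dT}{A^2}.$$
The entropy of $\psi(x)$ is thus at most $3T+8dT/A^2\leq dT/A$.
\end{proof}

Frequent collisions of long sums force concentration on a subgroup of small rank. It is essential below that the rank is polynomial in $\delta$ and that the probability does not depend on $T$.

\begin{prop}\label{inverse}
Let $X$ be a random element of $\OK^W$ whose coordinates have house at most $k$, and let $X_1,X_2,\dots$ be independent copies of $X$. Assume that $\delta\geq1$ and
$$\mathbb P(X_1+\dots+X_T=X_{T+1}+\dots+X_{2T})\geq e^{-\delta T}.$$
Then some subgroup of rank at most $C(\delta T)^{18}\log k$ contains $X$ with probability at least $e^{-4\delta}/64$.
\end{prop}

\begin{proof}
Let $p$ be a prime, to be chosen at the end. On the character group of $(\OK/p\OK)^W$, written additively, define
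$$F(\xi)=|\mathbb E\,\xi(X)|^2=\mathbb E\,\xi(X_1-X_2)\in[0,1].$$
The average of $F^T$ is the probability that the two sums agree modulo $p$. Thus $\cA=\{F\geq e^{-\delta}/2\}$ has density at least $a=e^{-\delta T}/2$.

As long as the set $\mathcal Y=\{\mu_\cA*\mu_\cA>3/2\}$ has density at least $a^2$, apply Theorem \ref{kelley meka}, restrict $\cA$ to the resulting affine subspace, and translate it to the origin. The density of $\cA$ grows by the factor $1+c$ each time, so the process stops after at most $C\delta T$ steps.

We arrive at a subspace $V$ of codimension at most $D=\lceil C(\delta T)^9\rceil$ and a set $\cA'=(\cA-\xi_0)\cap V$ of density at least $a$ in $V$. The function $\mu_{\cA'}*\mu_{\cA'}$ on $V$ is bounded by $1/a$, and it exceeds $3/2$ on a set of density less than $a^2$. So its $L^2$-norm is at most $2$. By Parseval's identity, the same holds for $\mu_{\cA'}*\mu_{-\cA'}$. Using the Cauchy--Schwarz inequality twice, we get
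\begin{align*}
2\Big(\avg_VF\Big)^{1/2}\geq\avg_{\xi,\xi'\in\cA'}F(\xi-\xi')&=\mathbb E\,\Big|\avg_{\xi\in\cA'}(\xi_0+\xi)(X_1-X_2)\Big|^2\\
&\geq\Big(\avg_{\xi\in\cA'}F(\xi_0+\xi)\Big)^2\geq\frac{e^{-2\delta}}4.
\end{align*}
Now $\avg_VF$ is the probability that $X_1-X_2$ lies in $V^\perp$ modulo $p$. Hence $X$ lies in some fixed coset of $V^\perp$ with probability at least $e^{-4\delta}/64$. This coset spans an $\mathbb F_p$-space of dimension at most $D+1$.

Finally, choose an integer $j\leq CD^2\log k$ with $2^j>(2jk)^{D+1}$, and take $p\in(jk,2jk]$. Suppose that $j$ values of $X$ in our coset were linearly independent over $\mathbb Z$. The difference of two of their subset sums has a nonzero coordinate of house at most $jk<p$. So these $2^j$ sums would be distinct modulo $p$, although $2^j>p^{D+1}$. Thus the values of $X$ in the coset generate a subgroup of rank less than $j$.
\end{proof}

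\section{Matrices of small rank}

We now approximate a large block of the Gram matrix by an integral matrix whose rank is bounded independently of $r$. Put
$$R=\lceil e^{60S}\rceil,\qquad\ve=e^{-AS/2}.$$

\begin{prop}\label{block}
There are subsets $\cG\subset\cR$ and $\cD\subset\cC$, with $|\cG|\geq e^{-5d/A}|\cR|$ and $|\cD|\geq(1-\gamma^2/4)|\cC|$, and a matrix $(b_{Z,Y})\in\OK^{\cG\times\cD}$ with the following properties.

a) The matrix has rank at most $R$, and its entries have house at most $Rk$.

b) We have $b_{Z,Y}=B(v_Z,v_Y)$ for all but a proportion $2\ve$ of the pairs $(Z,Y)$.
\end{prop}

\begin{proof}
We first choose $Y_1,\dots,Y_W$. Take $0\leq j\leq R$ and $Z,Z_1,\dots,Z_j,Y_1',\dots,Y_j'\in\cZ$ such that the matrix $(B(v_{Z_i},v_{Y_l'}))$ is invertible. There is a unique vector $x=v_Z-\sum c_iv_{Z_i}$, $c_i\in K$, orthogonal to all the $v_{Y_l'}$. The set $\mathcal X$ of vectors arising in this way has at most $(R+1)2^{d(2R+1)}<e^{\ve W}$ elements.

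Suppose that $B(x,v_Y)\neq0$ for more than $\ve|\cC|$ elements $Y\in\cC$. For independent uniform $Y_1,\dots,Y_W\in\cC$, the probability that $\psi(x)=0$ is then at most $e^{-\ve W}$. So we can fix $Y_1,\dots,Y_W$ such that
\begin{equation}\label{sample}
x\in\mathcal X,\ \psi(x)=0\quad\Longrightarrow\quad\#\{Y\in\cC:B(x,v_Y)\neq0\}\leq\ve|\cC|.
\end{equation}

By Proposition \ref{entropy}, we may apply Proposition \ref{inverse} to $X=\pm\psi(v_Z)$, $Z\in\cR$, with $\delta=d/A$. Since $C(\delta T)^{18}\log k\leq R$, we get a set $\cG\subset\cR$ of the required size for which the $\psi(v_Z)$, $Z\in\cG$, span a $K$-space of dimension $j\leq R$.

Choose a basis $\psi(v_{Z_1}),\dots,\psi(v_{Z_j})$ of this space with $Z_i\in\cG$. Choose $Y_1',\dots,Y_j'$ among $Y_1,\dots,Y_W$ so that $(B(v_{Z_i},v_{Y_l'}))$ is invertible. For $Z\in\cG$, let $w_Z$ be the $K$-linear combination of the $v_{Z_i}$ with $\psi(w_Z)=\psi(v_Z)$, and put $b_{Z,Y}=B(w_Z,v_Y)$. This matrix has rank at most $R$. As $v_Z-w_Z\in\mathcal X$, it follows from \eqref{sample} that each row has at most $\ve|\cC|$ \emph{wrong} entries, meaning entries with $b_{Z,Y}\neq B(v_Z,v_Y)$.

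We single out some rows as \emph{special}. The map $x\mapsto(B(x,v_{Y_l'}))_l$ embeds the module $\sum_{Z\in\cG}\OK w_Z$ in $\OK^j$. The image of the submodule $\sum_i\OK v_{Z_i}$ already has index at most $(Rk)^{Rd}$ in $\OK^j$. Each further generator at least halves the index, so at most $R+Rd\log_2(Rk)$ of the $w_Z$ generate the whole module. Declare their rows special.

Further, for each $\sigma$, choose $j$ of the $w_Z$ that span a parallelepiped of maximal volume in $L_\sigma$, and declare their rows special as well. By Cramer's rule, every $w_Z$ is a $K$-linear combination of these $j$ vectors with coefficients $c_i$ satisfying $|\sigma c_i|\leq1$.

There are at most $e^{61S}$ special rows. Let $\cD$ be the set of columns with no wrong entry in a special row. Then $|\cC\setminus\cD|\leq e^{61S}\ve|\cC|\leq\gamma^2|\cC|/4$, and b) holds. On $\cD$, the entries of the special rows are integers of house at most $k$. By the choice of these rows, all entries in $\cG\times\cD$ are integers of house at most $Rk$.
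\end{proof}

The reverse Minkowski theorem cuts such a matrix into a few very simple blocks.

\begin{prop}\label{classes}
There are partitions of $\cG$ and of $\cD$ into classes with the following properties.

a) If $Z,Z'$ lie in one class and $Y,Y'$ lie in one class, then
$$b_{Z,Y}-b_{Z',Y}=b_{Z,Y'}-b_{Z',Y'}.$$

b) Call a class \emph{large} if it has at least $r^{-1}e^{-8d/A}|\cZ|$ elements. The large classes cover all but a proportion $\gamma^2/50$ of $\cG$, and likewise of $\cD$.
\end{prop}

\begin{proof}
Give $\cG$ and $\cD$ the uniform probability measures, and view real matrices as integral operators $L^2(\cD)\to L^2(\cG)$. Fix $\sigma$. The matrix $(\langle v_Z,v_Y\rangle_\sigma)$ is a product of two operators of Hilbert--Schmidt norm at most $\sqrt k$, so its singular values have sum at most $k$. By Proposition \ref{block}, it differs from $(\sigma b_{Z,Y})$ by a matrix of Hilbert--Schmidt norm at most $(R+1)k\sqrt{2\ve}$.

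The sum of the $R$ largest singular values is a norm, and $(\sigma b_{Z,Y})$ has rank at most $R$. Hence it has a singular value decomposition
$$\sigma b_{Z,Y}=\sum_is_if_i(Z)h_i(Y),\qquad s_i>0,\qquad\sum_is_i\leq k+\sqrt R(R+1)k\sqrt{2\ve}\leq2k,$$
with orthonormal systems $(f_i)$ and $(h_i)$.

Let $M\subset\OK^\cD$ be the module generated by the rows $b_Z$. Then $M_\sigma$ is the real span of the $h_i$, and we make $M$ Euclidean by setting $|\sum x_ih_i|_\sigma^2=\sum x_i^2/s_i$. Let $\ell_Y\in M^\#$ be the $Y$th coordinate. We have $|b_Z|_\sigma^2=\sum s_if_i(Z)^2$ and $|\ell_Y|_\sigma^2=\sum s_ih_i(Y)^2$, and so
\begin{equation}\label{short}
\avg_{Z\in\cG}|b_Z|^2\leq2k,\qquad\avg_{Y\in\cD}|\ell_Y|^2\leq2k.
\end{equation}

Choose a submodule $M_0\subset M$ of minimal determinant, allowing the zero module, whose determinant is $1$. By minimality, $M/M_0$ is torsion-free and sparse. The module $M_0^\#$ is sparse too. Indeed, each of its submodules has finite index in $(M_0/M_1)^\#$ for some saturated $M_1\subset M_0$, and $\det(M_0/M_1)^\#=\det M_1/\det M_0\geq1$.

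Partition $\cG$ according to the image of $b_Z$ in $M/M_0$, and $\cD$ according to the restriction of $\ell_Y$ to $M_0$. Then a) is the identity $(\ell_Y-\ell_{Y'})(b_Z-b_{Z'})=0$.

Quotients and restrictions do not increase lengths. By \eqref{short}, outside a proportion $\gamma^2/100$ of $\cG$ and of $\cD$, the vectors that label the classes have squared length at most $200k/\gamma^2$. Since $t_{Rd}\leq CS$, Lemma \ref{stable}c) bounds the number of such labels on either side by
$$\tfrac32\exp\Big(\frac{CS^2H^2dk}{\gamma^2\rho}\Big)\leq\tfrac32\exp(CA^{-82}d)\leq e^{d/A}.$$
Thus the classes of relative size less than $e^{-2d/A}$ cover a proportion of at most $\gamma^2/100+e^{-d/A}\leq\gamma^2/50$. All the other classes are large, by Lemma \ref{regular}a) and Proposition \ref{block}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Pick $Z\in\cG$ and $Y\in\cD$ independently and uniformly. Then pick $Z'$ in the class of $Z$ and $Y'$ in the class of $Y$, again independently and uniformly. Each of the pairs $(Z,Y)$, $(Z',Y)$, $(Z,Y')$, $(Z',Y')$ is uniform in $\cG\times\cD$.

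Let $\Omega$ be the event that $B(v_Z,v_Y)\neq0$, that both classes are large, and that none of these four entries is wrong. By Lemma \ref{regular}b) and the size of $\cD$, the first condition has probability at least $\gamma^2/4$. Hence
$$\mathbb P(\Omega)\geq\gamma^2/4-\gamma^2/25-8\ve\geq\gamma^2/8.$$

Put $\beta_1=B(v_Z-v_{Z'},v_Y)$ and $\beta_2=B(v_Z,v_Y)$. Both are integers of house at most $2k\leq\rho$. We split $\Omega$ into two cases.

a) $\beta_1\neq0$. By Proposition \ref{classes}a), we have $\beta_1=B(v_Z-v_{Z'},v_{Y'})$. So $|\sigma\beta_1|\leq2\sqrt{k\tau}\leq\rho^{-32}$ for all $\sigma\in Y'$, and $\beta_1$ is small on $Y'$. But $\beta_1$ is determined by $Z,Z',Y$, and given these, $Y'$ is uniform in a large class. By Proposition \ref{family}b), this case has probability at most $2^{1-z}re^{8d/A}$.

b) $\beta_1=0$. Then the nonzero integer $\beta_2$ equals $B(v_{Z'},v_Y)$, so it is small on $Z'$. It is determined by $Z$ and $Y$, and given these, $Z'$ is uniform in a large class. This case also has probability at most $2^{1-z}re^{8d/A}$.

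Comparing the two estimates for $\mathbb P(\Omega)$, we conclude that
$$r\geq\gamma^2\,2^{z-5}e^{-8d/A}\geq2^{d/10^5},$$
as $z=\lfloor d/40000\rfloor$ and $A$ is large.
\end{proof}

We end with what remains open. One may expect $m(K)$ to grow at least exponentially with the degree in all totally real fields, and we do not prove this. The small spanning integers entered only through Lemma \ref{stable}, and we know of no substitute for that lemma in a general field. Even for real cyclotomic fields, our argument does not decide where $\log m(K)$ lies between $d$ and $d\log d$, because the family $\cZ$ has fewer than $2^d$ members.

\end{document}
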